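\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erf}{\operatorname{erf}}
\begin{document}
\title{Closure-Free Instability Analysis of the High-Density Kinetic
Equation for Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The linear stability of uniform traffic is investigated directly for an
Enskog-like kinetic equation, without a moment closure or a relaxation time
approximation. For point-like vehicles, the dispersion relation is found
exactly. It yields a necessary and sufficient stability condition when the
equilibrium variance is constant, and it can produce any number of separate
instability bands when the variance depends on velocity. For arbitrary
vehicular space requirements, short waves are proved to be damped, and the
Navier-Stokes order transport coefficient is obtained in closed form. The
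stability at extreme densities predicted by the corresponding macroscopic
equations turns out to be absent. Near maximum density, the number of unstable
modes even exceeds every bound.
\end{abstract}
\maketitle

Stop and go waves waste time and fuel on congested roads. Measures against
them depend on knowing at which densities and wave lengths uniform traffic
loses its stability. Kinetic traffic theory \cite{Prig,Nav,Klar} aims at
deducing this from the acceleration and braking behavior of drivers.

For an Enskog-like kinetic model, Helbing \cite{Hel} derived equations for
density, average velocity, and variance up to Navier-Stokes order by means of
a relaxation time approximation (see also \cite{HT}). According to his
instability diagrams, point-like vehicles are unstable at small wave lengths,
finite space requirements stabilize short waves and extreme densities, and the
variance dynamics causes a second instability. Related work retained the
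non-locality of the interactions, but assumed Gaussian velocity distributions
\cite{Micro,GKT}. Other kinetic traffic models have since been examined with
formal Chapman-Enskog expansions or Grad's moment method \cite{MM,Herty}.
Borsche and Klar \cite{BK} obtained a formal long-wave stability condition for
essentially the braking term used below, after replacing its local part by a
relaxation term and expanding its non-local part. Their discrete-velocity
approach has recently been applied to several vehicle classes \cite{MGK}.

These approximations leave open which instabilities belong to the {\em
kinetic} equation and which are produced by the closure. In the following, we
will prove statements about the spectrum of Helbing's kinetic equation itself.
The main observation is that a generating function of the velocity moments
obeys a differential equation with a single singular point. Requiring
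regularity at this point takes the place of a closure. Our treatment of
point-like vehicles is related to the solution of Fokker-Planck models of
plasmas and Brownian particles by incomplete gamma functions \cite{LB,Chav}.

{\it The model:} According to Ref.~\cite{Hel}, the phase space density
$\tilde\rho(r,v,t)$, with $v\in\mathbb R$, obeys
\begin{equation}
 \partial_t\tilde\rho+v\,\partial_r\tilde\rho
 +\partial_v[\tilde\rho\,(V_0-v)/\tau]
 =D\,\partial_v^2\tilde\rho+(1-p)\chi(r+l,t)\,{\cal B}(v)\,, \label{kin}
\end{equation}
\begin{align}
 {\cal B}(v)={}&\int_{w>v}dw\,(w-v)\tilde\rho(r,w,t)\tilde\rho(r+s,v,t)
 \nonumber\\
 &-\int_{w<v}dw\,(v-w)\tilde\rho(r,v,t)\tilde\rho(r+s,w,t)\,.
\end{align}
$V_0$ is the desired velocity. The acceleration time $\tau$ and the overtaking
probability $p<1$ are smooth functions of the density $\rho$. The diffusion
coefficient $D>0$ may also depend on the average velocity $V$, and we assume
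$\partial_VD\ge0$. The space requirement is $s=l_0+l$ with $l=TV$. In the pair
correlation function $\chi=(1-\rho s)^{-1}>0$, both $\rho$ and $V$ are taken
at $r+l$. By the {\em standard specification} we mean the choice made in
Ref.~\cite{Hel}:
\begin{equation}
 p=e^{-\varrho},\quad \tau=\frac{8\,\mbox{s}}{0.97e^{-\varrho}+0.03},\quad
 D\tau=AV^2,\quad A=0.03,\quad T=0.8\,\mbox{s}, \label{std}
\end{equation}
where $\varrho=\rho/(16\,\mbox{km}^{-1})$ and $l_0=1/\rho_{\rm max}$.

Uniform traffic has a Gaussian velocity distribution with variance
$\Theta=D\tau$ and mean $V=V_0-\tau(1-p)\rho\chi\Theta$, which we take to be
positive. We characterize it by the dimensionless quantities
\begin{gather}
 b=\frac{V_0-V}{\sqrt\Theta},\quad
 m=\frac{d\ln[\rho\tau(1-p)]}{d\ln\rho},\quad
 \sigma=\frac{s}{\tau\sqrt\Theta},\quad
 \sigma'=\frac{l}{\tau\sqrt\Theta},\nonumber\\
 a_0=b\chi\rho s,\quad a_1=b\chi\rho T\sqrt\Theta,\quad
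 \beta_0=\rho\,\partial_\rho\ln(D\tau),\quad
 \beta_1=\sqrt\Theta\,\partial_V\ln D\,. \label{par}
\end{gather}
Let $u=(v-V)/\sqrt\Theta$, $M(u)=e^{-u^2/2}/\sqrt{2\pi}$, and
$\langle h\rangle=\int du\,Mh$. A small perturbation with wave number
$k=\kappa/(\tau\sqrt\Theta)$ is written as
\begin{equation}
 \tilde\rho=\rho\,\Theta^{-1/2}M(u)
 \big[1+h(u)\,e^{ik(r-Vt)+\lambda t/\tau}\big]\,.
\end{equation}
The amplitudes of density and velocity are $\rho h_0$ and $\sqrt\Theta\,h_1$,
where $h_0=\langle h\rangle$ and $h_1=\langle uh\rangle$.

We multiply (\ref{kin}) by $\tau$ and linearize it. For fixed coefficients,
acceleration and diffusion contribute $h''-(u+b)h'+buh$. The interaction with
$s=0$ contributes $b(h_1-uh_0-uh)$. Adding the variations of
$\tau(1-p)\chi$ and $D\tau$ and the effect of the shift by $s$, we arrive at
$\lambda h={\cal L}_\kappa h$ with
\begin{equation}
 {\cal L}_\kappa h=h''-(u+b)h'-i\kappa uh+bh_1-uS_1+(u^2-1)S_2
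 +b(e^{i\kappa\sigma}-1)Kh\,. \label{L}
\end{equation}
Here,
\begin{gather}
 S_1=mbh_0+e^{i\kappa\sigma'}(a_0h_0+a_1h_1),\qquad
 S_2=\beta_0h_0+\beta_1h_1,\\
 Kh=\nu h-\int_{w<u}dw\,(u-w)M(w)h(w),\qquad
 \nu(u)=\int_{w>u}dw\,(w-u)M(w)\,.
\end{gather}
Note that $0\le\nu\le1+|u|$, $|\nu'|\le1$, and $\langle Kh\rangle=0$.

We work in the Hilbert space with norm $\|h\|^2=\langle|h|^2\rangle$. There,
the integral part of $K$ has Hilbert-Schmidt norm 1. The operator
$N=-\partial_u^2+u\partial_u$ is self-adjoint, with the Hermite polynomials as
eigenfunctions and $\langle\bar hNh\rangle=\|h'\|^2$. For $\psi=M^{1/2}h$,
partial integration gives
\begin{equation}
 \int du\,|\psi'|^2+\tfrac14\|uh\|^2=\|h'\|^2+\tfrac12\|h\|^2\,. \label{psi}
\end{equation}
Hence $\|({\cal L}_\kappa+N)h\|\le\mbox{const}\,(\|h'\|+\|h\|)$, so that
${\cal L}_\kappa$ is a perturbation of $-N$ with relative bound zero. It
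therefore has a compact resolvent and generates an analytic semigroup, and its
simple eigenvalues depend analytically on $\kappa$ and the parameters
\cite{Kato}. In particular, the eigenvalues decide about growth or decay. We
call a wave number {\em stable} if all of them have $\re\lambda<0$, and {\em
unstable} if one has $\re\lambda>0$. Since ${\cal L}_{-\kappa}$ is the complex
conjugate of ${\cal L}_\kappa$, it suffices to consider $\kappa\ge0$.

Next, we introduce the generating function
\begin{equation}
 H(\xi)=\langle E_\xi h\rangle,\qquad E_\xi(u)=e^{\xi u-\xi^2/2}.
\end{equation}
It is entire, determines $h$, and satisfies $H(0)=h_0$ and $H'(0)=h_1$. The
functions $h'$, $uh$, and $Nh$ are mapped to $H'$, $H'+\xi H$, and $\xi H'$.
The eigenvalue problem thus becomes
\begin{equation}
 (\lambda+i\kappa\xi)H+(\xi+b+i\kappa)H'
 =bh_1-\xi S_1+\xi^2S_2+b(e^{i\kappa\sigma}-1)\langle E_\xi Kh\rangle\,.
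 \label{H}
\end{equation}
At $\xi=0$, this is the continuity equation $\lambda h_0=-i\kappa h_1$.

{\it Point-like vehicles:} The last term of (\ref{H}) vanishes for $s=0$. It
also vanishes for $s>0$ if $k=2\pi n/s$ with integer $n$. Since this case will
be needed later, we retain $a_0$ and $a_1$ for the moment. Let $\kappa>0$ and
\begin{equation}
 B=b+i\kappa,\qquad y=b\kappa,\qquad q=-i\kappa B=\kappa^2-iy,\qquad
 \mu=\lambda+q\,.
\end{equation}
We assume $\re\mu>0$, which covers all $\lambda$ with $\re\lambda\ge0$.

The homogeneous solution $e^{-i\kappa\xi}(\xi+B)^{-\mu}$ of (\ref{H}) is not
entire. Consequently, $\lambda+N+b\partial_u+i\kappa u$ is injective and,
having a compact resolvent, invertible. Any pair of trial values $(h_0,h_1)$
on the right-hand side of (\ref{H}) thus produces exactly one solution.
Multiplying by $(\xi+B)^{\mu-1}e^{i\kappa\xi}$ and integrating along
$\xi=-Bz$, we find
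\begin{equation}
 H(0)=bh_1I_0+BS_1I_1+B^2S_2I_2,\qquad
 I_j=\int_0^1dz\,z^j(1-z)^{\mu-1}e^{qz}.
\end{equation}
Integration of the derivative of $(1-z)^\mu e^{qz}$ shows that
\begin{equation}
 \lambda I_0+qI_1=1\,. \label{rec}
\end{equation}

An eigenfunction is obtained precisely if the differences $d_0=h_0-H(0)$ and
$d_1=h_1-H'(0)$ vanish for some $(h_0,h_1)\ne(0,0)$. Equation (\ref{H}) at
$\xi=0$ gives $\lambda d_0+Bd_1=\lambda h_0+i\kappa h_1$. The determinant of
the map $(h_0,h_1)\mapsto(d_0,d_1)$ is therefore the value of $-d_0/B$ at
$(h_0,h_1)=(-i\kappa,\lambda)$. With (\ref{rec}), it reads
\begin{equation}
 \Delta(\lambda)=1+\big[e^{i\kappa\sigma'}(a_1\lambda-i\kappa a_0)
 -i\kappa b(m-1)\big]I_1+B(\beta_1\lambda-i\kappa\beta_0)I_2\,. \label{disp}
\end{equation}
Thus, {\em for $e^{i\kappa\sigma}=1$, the eigenvalues with
$\re\lambda>-\kappa^2$ are exactly the zeros of $\Delta$.} Their algebraic
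multiplicities equal the orders of the zeros, by the Weinstein-Aronszajn
formula for perturbations of finite rank \cite{Kato}.

Consider first point-like vehicles ($l_0=T=0$) with constant $D\tau$. We
assume $m\ge1$, which holds whenever $\tau(1-p)$ does not decrease with
density. Then {\em all wave numbers $k\ne0$ are stable if and only if}
\begin{equation}
 m(m-1)(V_0-V)^2\le\Theta\,. \label{sharp}
\end{equation}
For the proof, put $\epsilon=b(m-1)$, so that (\ref{sharp}) means
$\epsilon(\epsilon+b)\le1$. The dispersion relation is
$1=i\kappa\epsilon I_1$. After multiplication by $\mu$ and partial
integration, it becomes
\begin{equation}
 \mu=i\kappa\epsilon\int_0^1dz\,(1+qz)(1-z)^\mu e^{qz}. \label{fix}
\end{equation}
By the implicit function theorem, there is a root
$\mu=i\kappa\epsilon+\kappa^2\epsilon(\epsilon+b)+O(\kappa^3)$. Long waves are
therefore unstable if (\ref{sharp}) is violated.

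Conversely, suppose that (\ref{sharp}) holds and that a root has
$\re\lambda\ge0$. With $t=-\ln(1-z)\ge z$ and $\eta=\im\mu$, we have
\begin{equation}
 (1-z)^\mu e^{qz}=e^{-t\re\lambda}\,g\,e^{-i\phi},\qquad
 g=e^{-\kappa^2(t-z)},\qquad \phi=\eta t+yz\,.
\end{equation}
Let $\bar g=\int_0^1dz\,g<1$. Because of
$(1+\kappa^2z)g=-\partial_z[(1-z)g]$, the weight $(1+\kappa^2z)g$ integrates
to 1. The mean values of $t$ and $z$ with respect to it are $\bar g$ and
$\bar g-\int_0^1dz\,zg$. Since $|1+qz|\le(1+\kappa^2z)\sqrt{1+y^2}$, the
modulus of (\ref{fix}) yields
\begin{equation}
 (\kappa^2+\re\lambda)^2+\eta^2\le\kappa^2\epsilon^2(1+b^2\kappa^2)
 \le\kappa^2\epsilon^2+\kappa^4, \label{mod}
\end{equation}
and hence $|\eta|\le\kappa\epsilon$. In the real part of (\ref{fix}) we use
$\sin\phi\le|\eta|t+yz$ and $\cos\phi\le1$:
\begin{align}
 \kappa^2+\re\lambda&=\kappa\epsilon\int_0^1dz\,e^{-t\re\lambda}g\,
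 \big[(1+\kappa^2z)\sin\phi+yz\cos\phi\big]\nonumber\\
 &\le\kappa\epsilon(|\eta|+y)\bar g
 \le\kappa^2\epsilon(\epsilon+b)\bar g\le\kappa^2\bar g\,. \label{real}
\end{align}
This contradicts $\bar g<1$ and completes the proof.

The situation changes if the variance responds to the velocity. To isolate
this effect, take point-like vehicles with constant $\tau$ and $p$, so that
$m=1$. For constant $D\tau$, all $k\ne0$ would be stable. Instead, let
$D\tau=AV^2$ and
\begin{equation}
 x=(V_0-V)/V=b\sqrt A\,,
\end{equation}
which implies $\beta_0=0$ and $b\beta_1=2x$. Then, {\em for every $n$, there
are at least $n$ separate bands of unstable wave numbers $k>0$, provided that
$x$ is small enough and $A\le x^4$.}

Indeed, the equation $\mu\Delta=0$ now reads
\begin{equation}
 \mu=B\beta_1(q-\mu)F(\mu),\qquad
 F(\mu)=\mu I_2=\int_0^1dz\,(1-z)^\mu\,\partial_z(z^2e^{qz})\,.
\end{equation}
Uniformly for $0<y\le2\pi n$, we have $q=-iy+O(x^2)$ and
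$B\beta_1=2x+O(x^3)$. Moreover, $F$ is analytic and uniformly bounded for
$\re\mu\ge-1/2$, with $F(0)=e^q$. Every root in this half-plane is thus of
order $x$. Rouch\'e's theorem on $|\mu|=1/2$ shows that there is exactly one.
It is $\mu=B\beta_1qe^q+O(x^2)$, so that
\begin{equation}
 \re\lambda=-2xy\sin y+O(x^2)\,. \label{bands}
\end{equation}
For $j=0,\dots,n-1$, the wave numbers with $y=2\pi j+3\pi/2$ are unstable,
whereas those with $y=2\pi j+\pi/2$ are stable. This proves the assertion. We
will see below that long waves are damped in this example.

{\it Finite space requirements:} From now on, $s$ and $k$ are arbitrary. We
begin with short waves. Let $\Lambda\ge0$ and
\begin{equation}
 P_0=(3+|m|)b+a_0+a_1+\sqrt2\,(|\beta_0|+\beta_1),\qquad
 Y=b+\sqrt{P_0+\Lambda+1}\,.
\end{equation}
Then {\em all eigenvalues satisfy $\re\lambda<-\Lambda$ as soon as}
\begin{equation}
 |\kappa|>b+40\,Y^3. \label{cut}
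\end{equation}
Hence the damping rate grows at least like $|k|^{2/3}$, even for point-like
vehicles.

The proof uses a multiplier of the kind known from the theory of enhanced
dissipation \cite{Wei}. We write the eigenvalue equation as
\begin{equation}
 \big[\re\lambda+b\nu(1-\cos\kappa\sigma)+iW\big]h=-Nh-bh'+Ph\,, \label{split}
\end{equation}
where $W=\im\lambda+\kappa u-b\nu\sin\kappa\sigma$. The operator $P$ collects
the bounded terms of (\ref{L}), and $\|P\|\le P_0$. Suppose that $\|h\|=1$ and
$\re\lambda\ge-\Lambda$. The real part of the scalar product of (\ref{split})
with $h$ gives $\|h'\|^2-b\|h'\|\le P_0+\Lambda$, and thus
$\|h'\|^2+1\le Y^2$. By (\ref{psi}),
\begin{equation}
 \sup M|h|^2=\sup|\psi|^2\le\int du\,|\psi\psi'|\le Y\,. \label{sup}
\end{equation}
For $\kappa>b$ we have $W'\ge\kappa-b$, so that $W$ has a single zero $u_0$.
Let $\zeta=4Y(u-u_0)$ for $|u-u_0|\le1/(4Y)$, and $\zeta=\mbox{sign}(u-u_0)$
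otherwise. Multiplying (\ref{split}) by $\zeta\bar h$, averaging, and taking
the imaginary part, we obtain
\begin{equation}
 \langle W\zeta|h|^2\rangle\le4Y\|h'\|+b\|h'\|+P_0\le5Y^2.
\end{equation}
According to (\ref{sup}), at least half of the weight $M|h|^2$ lies at
$|u-u_0|>1/(4Y)$. The left-hand side is therefore at least $(\kappa-b)/(8Y)$,
which proves (\ref{cut}). Since $\lambda=\langle\bar h{\cal L}_\kappa
h\rangle$, the bound on $\|h'\|$ also confines the eigenvalues with
$\re\lambda\ge-\Lambda$ to a bounded set, locally uniformly in the parameters.

We turn to long waves and first set $\kappa=0$. If $(\lambda-{\cal L}_0)h$ is
a polynomial of degree at most two, three differentiations of the transformed
equation give $(\lambda+3)H'''+(\xi+b)H''''=0$. Since $H$ is entire, this
forces $H'''=0$, unless $\lambda\in\{-3,-4,\dots\}$. For all other
eigenvalues, the generalized eigenfunctions thus have the form
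$H=h_0+h_1\xi+h_2\xi^2/2$. On these, ${\cal L}_0$ acts as
\begin{equation}
 (h_0,h_1,h_2)\mapsto(0,\;-h_1-bh_2-S_1,\;2S_2-2h_2)\,.
\end{equation}
The characteristic polynomial is $\lambda[\lambda^2+(3+a_1)\lambda+2Z]$ with
$Z=1+a_1+b\beta_1>0$. Consequently, zero is a simple eigenvalue, and the rest
of the spectrum stays at a positive distance to the left of the imaginary
axis. The null vector $h^{(0)}$ has the transform
\begin{equation}
 H_0=1-c\,\xi+\theta\xi^2/2,\qquad c=(mb+a_0+b\beta_0)/Z,\qquad
 \theta=\beta_0-\beta_1c\,. \label{null}
\end{equation}
Along the family of equilibria, $c=-\rho\,\Theta^{-1/2}dV/d\rho$ and
$\theta=d\ln\Theta/d\ln\rho$.

For small $\kappa$, we normalize the perturbed eigenfunction by $h_0=1$ and
write $H=H_0+i\kappa H_1+O(\kappa^2)$. With ${\cal D}=-H_1'(0)$, the
continuity equation gives
\begin{equation}
 \lambda=ic\kappa-{\cal D}\kappa^2+O(\kappa^3)\,, \label{slow}
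\end{equation}
where $\re\lambda$ is even in $\kappa$. To first order, (\ref{H}) reads
\begin{equation}
 (\xi+b)H_1'+(c+\xi)H_0+H_0'
 =-{\cal D}(b-a_1\xi+\beta_1\xi^2)-\xi\sigma'(a_0-a_1c)+b\sigma R(\xi)
 \label{first}
\end{equation}
with $R(\xi)=\langle E_\xi Kh^{(0)}\rangle$. The unknown deformation $H_1$ of
the velocity distribution drops out at $\xi=-b$, so that only $R$ remains to
be calculated.

Since $ME_\xi$ is the Gaussian with mean $\xi$ and unit variance, we have
\begin{gather}
 \langle E_\xi KE_{\xi'}\rangle=e^{\xi\xi'}G(-\xi-\xi')-G(\xi-\xi')\,,
 \nonumber\\
 G(\xi)=\langle\max(\xi+\sqrt2\,u,0)\rangle
 =\frac\xi2\Big(1+\erf\frac\xi2\Big)+\frac{e^{-\xi^2/4}}{\sqrt\pi}\,.
\end{gather}
Applying $1-c\,\partial_{\xi'}+(\theta/2)\partial_{\xi'}^2$ at $\xi'=0$ yields
\begin{equation}
 R(\xi)=-\xi-c\,[\xi G(-\xi)+\erf(\xi/2)]
 +\frac\theta2\,[\xi^2G(-\xi)-2\xi G'(-\xi)]\,.
\end{equation}
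Inserting $\xi=-b$ into (\ref{first}) and dividing by $b$, we finally obtain
\begin{align}
 Z{\cal D}={}&1+\theta+\sigma b\,(1+\theta/2)+\sigma'(a_0-a_1c)\nonumber\\
 &+(c+b\theta/2)\,[\,b-c+\sigma\Omega(b)\,]\,, \label{D}\\
 \Omega(b)={}&bG(b)+\erf(b/2)\;\ge\;b^2. \nonumber
\end{align}
{\em Sufficiently long waves are stable if ${\cal D}>0$ and unstable if
${\cal D}<0$.} By (\ref{slow}), $\tau\Theta{\cal D}$ is the exact diffusion
coefficient of density waves. It is the transport coefficient of Navier-Stokes
order for the density, which is the only conserved quantity.

Formula (\ref{D}) can be checked in two ways. For point-like vehicles with
constant $D\tau$, it gives ${\cal D}=1-m(m-1)b^2$, in agreement with
(\ref{sharp}). Furthermore, $R'(0)=-1-2c/\sqrt\pi-\theta/2$ and
$R''(0)=c+2\theta/\sqrt\pi$ reproduce the gradient terms caused by the shift
$s$ in the Euler-order equations of Ref.~\cite{Hel}. In fact, the Gaussian
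closure amounts to truncating (\ref{first}) after $\xi^2$ before setting
$\xi=-b$, which is not justified in congested traffic, where $b$ is large. For
the example (\ref{bands}), we find $c=b/(1+2x)$ and
$Z{\cal D}=(1+2x)^{-1}+(1-x)c(b-c)>0$. Its instability is therefore missed by
a long-wave analysis.

In contrast, condition (\ref{sharp}) extends to vehicles of small finite size.
{\em Every parameter set (\ref{par}) with $b>0$, $m\ge1$, and all other
entries zero has a neighborhood in which all $k\ne0$ are stable if and only if
${\cal D}\ge0$.}

Only the sufficiency has to be shown. Write
$\re\lambda=-{\cal D}\kappa^2-C\kappa^4+O(\kappa^6)$ for the branch
(\ref{slow}). If ${\cal D}<0$ at the reference point, this remains true
nearby, and there is nothing to prove. If ${\cal D}=0$ there, we repeat the
estimates (\ref{mod}) and (\ref{real}) for this branch. The factor
$e^{-t\re\lambda}$ changes the integrals by relative amounts $O(\kappa^4)$,
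and (\ref{mod}) gives $\eta^2\le\kappa^2\epsilon^2+O(\kappa^6)$. Hence
$\kappa^2+\re\lambda\le\kappa^2\bar g+O(\kappa^6)$. Because of
$\bar g=1-\kappa^2/2+O(\kappa^4)$, we conclude that $C\ge1/2$. Thus
${\cal D}>0$ or $C>0$ at the reference point. By analyticity, a fixed interval
$0<\kappa\le\kappa_0$ is stable for all nearby parameters with ${\cal D}\ge0$.
Large $\kappa$ are uniformly covered by (\ref{cut}). On the remaining compact
interval, stability persists, because the eigenvalues with $\re\lambda\ge-1$
are bounded and depend continuously on the parameters.

{\it Extreme densities:} We now adopt the standard specification (\ref{std}).
Then {\em long waves are unstable whenever}
\begin{equation}
 V\le\min\{V_0/3,\;(V_0-l_0/T)/2\}\,. \label{cong}
\end{equation}
Since $\rho s<1$ enforces $V\to0$ for $\rho\to\rho_{\rm max}$, this includes
all sufficiently high densities, given that $V_0>l_0/T$. For $V_0=30$~m/s and
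$l_0=6$~m, for example, the condition is $V\le10$~m/s.

To prove this, observe that
\begin{equation}
 1\le m=1+\frac{\varrho}{e^\varrho-1}+\frac{\varrho}{1+3e^\varrho/97}\le5\,,
\end{equation}
where the last fraction is bounded by 3 because of
$\varrho-3\le e^{\varrho-4}$. Condition (\ref{cong}) means $x\ge2$ and
$s\le T(V_0-V)$. The quotient $c=(mb+a_0)/(1+2x+a_1)$ lies between $mb/(1+2x)$
and $a_0/a_1=bs/[T(V_0-V)]$. Together with $s\ge TV$, this gives
\begin{equation}
 b/(1+2x)\le c\le b\,.
\end{equation}
Moreover, $\theta=-2xc/b$, so that $4/5\le|\theta|\le2x$ and
$c+b\theta/2=-(x-1)c$. The terms of (\ref{D}) without $\sigma$ and $\sigma'$
add up to
\begin{equation}
 1-|\theta|-(x-1)|\theta|(2x-|\theta|)/(4A)\,.
\end{equation}
This is negative for $|\theta|>1$, and at most $1/5-3/(5A)<0$ otherwise. For
the other terms, we use $\sigma'\le\sigma$, $b\le(1+2x)c$, and
$a_0-a_1c=(1+2x)c-mb$. Their sum is at most
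\begin{equation}
 \sigma c\,[\,2+4x-(x-1)x^2/A\,]<0\,.
\end{equation}
Therefore ${\cal D}<0$, as claimed.

The long-wave branch is not the only unstable one. Let
$\tau_*=\tau(\rho_{\rm max})$, and let $n$ be an integer with
$n\tau_*V_0/l_0\ge16$. {\em For all densities sufficiently close to
$\rho_{\rm max}$, the number ${\cal N}$ of eigenvalues with $\re\lambda>0$ at
the wave number $k=2\pi n/s$, counted with multiplicity, satisfies}
\begin{equation}
 {\cal N}>n\tau_*V_0/l_0-3\,. \label{count}
\end{equation}
For the above values of $V_0$ and $l_0$, this exceeds one thousand already at
$n=1$.

The proof starts from (\ref{disp}). For $\rho\to\rho_{\rm max}$, both $\kappa$
and $\kappa\sigma'$ tend to zero, and $b\kappa$ tends to
$2\pi n\tau_*V_0/l_0>100$. From now on, $y$ denotes this limit. The
equilibrium relation shows that $\chi$ and $a_1$ grow like $V^{-2}$, whereas
$B=O(V^{-1})$ and $\kappa a_0/a_1=2\pi n\tau/T$. Locally uniformly in
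$\re\lambda>0$, we therefore have
\begin{equation}
 \frac{\Delta}{a_1}\to\Big(\lambda-\frac{2\pi in\tau_*}{T}\Big)I(\mu),\qquad
 I(\mu)=\int_0^1dz\,z(1-z)^{\mu-1}e^{-iyz},\qquad\mu=\lambda-iy\,.
\end{equation}
By Hurwitz's theorem, it suffices to find more than $y/(2\pi)-3$ zeros of $I$
with $\re\mu>0$.

We need two representations of $I$. The substitution $z=1-e^{-t}$ gives
\begin{equation}
 I=\int_0^\infty d\varphi\,e^{-\lambda t+iy\varphi},\qquad
 \varphi=t-1+e^{-t}. \label{rep}
\end{equation}
Deforming the path of $1-z$ into the rays from $0$ and $1$ towards $i\infty$
gives $I=U-J$ with
\begin{equation}
 U=e^{-iy+i\pi\mu/2}y^{-\mu}\Gamma(\mu)(1-i\mu/y),\qquad
 J=\int_0^\infty dt\,t(1+it)^{\mu-1}e^{-yt}.
\end{equation}
This continues $I$ to the imaginary axis, apart from a pole at $\mu=0$. We now
follow $\arg I$ counterclockwise around the half-strip $\re\mu>0$,
$-y<\im\mu<0$, omitting a small quarter disc at the pole.

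(a) We start at $\lambda=0$, where $I=i/y$ by (\ref{rec}). For real
$\lambda>0$, (\ref{rep}) shows that $\im I$ is the sine transform of a
decreasing function, and hence positive. At the far end of the strip,
$I\sim\mu^{-2}$. Thus $\arg I$ changes by $-\pi/2$.

(b) We return along the real $\mu$ axis to $\mu=3$. On this part, $\im I<0$,
which is a case of Askey's positivity theorem for truncated powers
\cite{Askey}. Explicitly, $-\im I(3)=2(2y+y\cos y-3\sin y)/y^4$. This is
positive for every $y>0$, since $y-3\sin y/(2+\cos y)$ has the derivative
$(1-\cos y)^2/(2+\cos y)^2$. For $\mu>3$, the function $(1-z)^{\mu-1}$ is a
positive multiple of $\int_z^1dw\,(w-z)^2(1-w)^{\mu-4}$, which reduces the
claim to $\mu=3$ by rescaling. The change of $\arg I$ exceeds $-\pi$.

(c) For $0\le\mu\le3$, we have $|(1+it)^{\mu-1}-1|\le2t+t^2$ and
$|\ln(1+it)|\le t$. It follows that $|y^2J-1|<0.05$ and
$|y^2\partial_\mu J|<0.03$. Because of $\Gamma'/\Gamma<1$ and $\ln y>4$, the
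ratio $|U/J|$ strictly decreases with $\mu$, from infinity at $\mu=0$ to less
than $0.03$ at $\mu=3$. It equals 1 at a single point $\mu_*$. From $3$ to
$\mu_*$, we write $I=-J(1-U/J)$, where the last factor has a positive real
part. The change of $\arg I$ exceeds $-\pi/2-0.2>-\pi$. Should $I(\mu_*)$
vanish, we pass above this point. This includes the zero, which has
$\re\mu>0$, and only increases the argument.

(d) We proceed from $\mu_*$ around the pole and along $\mu=-i\alpha$ up to
$\alpha_1=y-\sqrt y$. On the imaginary axis, the identity
$|\Gamma(i\alpha)|^2=\pi/(\alpha\sinh\pi\alpha)$ and the bound
$|(1+it)^{\mu-1}|\le e^{\alpha t}$ imply
\begin{equation}
 |U|\ge\sqrt{2\pi/\alpha}\,(1-\alpha/y)\ge\sqrt{2\pi}/y,\qquad
 |J|\le(y-\alpha)^{-2}\le1/y\,.
\end{equation}
Hence $|J|<|U|$ on this whole part, and the changes of $\arg I$ and $\arg U$
differ by at most $\pi$. For $\re\mu\ge0$, the remainder in Stirling's formula
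for $\ln\Gamma(\mu)$ is at most $1/(6|\mu|)$ \cite{DLMF}. Therefore, $\arg U$
increases by at least
\begin{equation}
 \alpha_1\ln\frac{y}{\alpha_1}+\alpha_1+\frac\pi4-\frac1{6\alpha_1}
 -\frac{3\pi}2>y-2\pi\,,
\end{equation}
where we used $\alpha_1\ln(y/\alpha_1)\ge\sqrt y-1$. The change of $\arg I$
exceeds $y-3\pi$.

(e) The contour is closed along $\lambda=i\omega$ with $\sqrt y\ge\omega\ge0$.
By (\ref{rec}),
\begin{equation}
 \re(-iyI)=1+\omega\lim_{\delta\downarrow0}\int_0^\infty dt\,
 e^{-\delta t}\sin\Phi,\qquad\Phi=y\varphi-\omega t\,.
\end{equation}
The convex function $\Phi$ is negative up to some $t_1$ and positive
afterwards. The range $t>t_1$ gives a non-negative contribution, since
$e^{-\delta t}/\Phi'$ decreases there. For $t\le1/2$, we have
$\Phi\ge5yt^2/12-\omega t$. Hence $t_1\le12\omega/(5y)<1/2$, and the range
$t<t_1$ contributes at least $\int_0^{t_1}dt\,\Phi\ge-24\omega^3/(25y^2)$ to
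the integral. Thus $\re(-iyI)\ge1/25$. Since $-iyI=1$ at the end point, the
change of $\arg I$ exceeds $-\pi/2$.

Altogether, $\arg I$ increases by more than $y-6\pi$. The argument principle
now proves (\ref{count}).

In summary, the linearized kinetic traffic equation has the following
properties:
(i) Its long-wave behavior is governed by the exact coefficient (\ref{D}), for
arbitrary densities and space requirements.
(ii) For $m\ge1$, small vehicles, and a nearly constant equilibrium variance,
${\cal D}\ge0$ is necessary and sufficient for stability at all wave lengths.
(iii) Short waves are always damped. Their instability in the macroscopic
equations for point-like vehicles is caused by the closure.
(iv) A separate instability due to the variance, as proposed in
Ref.~\cite{Hel}, does exist on the kinetic level. For suitable parameters, it
consists of arbitrarily many bands.
(v) With the standard specification, uniform traffic does not become stable
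again at extreme densities. The number of unstable modes per wave number is
unbounded, so that no fixed finite set of moment equations can reproduce all
of them.

These statements concern linear stability, and a criterion covering all wave
numbers remains open for general parameters. Result (v) should be understood
as a property of the model rather than a prediction for real freeways. The
singular point $\xi=-b$ probes the velocity distribution around $v=2V-V_0$,
which is negative for $V<V_0/2$. This suggests that a kinetic description of
stable dense traffic should treat the constraint $v\ge0$ explicitly, even
where the Gaussian equilibrium assigns a negligible weight to negative
velocities.

\end{document}
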